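\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}

\begin{document}

\title{Boundedness into Hardy spaces by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 42B15, 42B30}

\begin{abstract}
We give a short proof of the theorem of Grafakos, Nakamura, Nguyen and Sawano that multilinear operators of Coifman--Meyer, product and mixed type with vanishing moments map $H^{p_1}\times\cdots\times H^{p_m}$ to $H^p$. We truncate the $l$-th input at height $2^{k/p_l}$ and telescope in $k$, so that only one argument at a time is split into atoms. One argument covers all three types and all admissible exponents, including infinite ones.
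\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this note we give a short proof that multilinear singular integrals with enough cancellation send products of Hardy and Lebesgue spaces into a Hardy space. The subject goes back to the $L^q\times L^{q'}\to H^1$ estimates of Coifman, Lions, Meyer and Semmes \cite{CLMS}. Sums of products of Calder\'on--Zygmund operators were then studied by Coifman and Grafakos \cite{CG}, Grafakos and Li \cite{GL} and Miyachi \cite{Mi}, and bilinear Calder\'on--Zygmund operators by Hart and Lu \cite{HL}. The general theorem is due to Grafakos, Nakamura, Nguyen and Sawano \cite{GNNS}, who also discuss gaps in some of the earlier arguments. In \cite{GNNS2} they express the cancellation in terms of the symbol.

The proof in \cite{GNNS} follows the scheme of Grafakos and Kalton \cite{GK}. So do the later proofs, for a single multilinear singular integral, of Cruz-Uribe, Moen and Nguyen \cite{CMN} (with weights) and of Lee and Park \cite{LP} (with rough symbols). All $m$ inputs are expanded into atoms, and the operator is estimated on each $m$-tuple of atoms according to the relative sizes and positions of $m$ cubes. The $m$-fold sum is then reassembled by vector-valued inequalities. In \cite{GNNS} this is done separately for each of three types of operators. The proof below never compares two cubes, uses no vector-valued inequality and no finite atomic decomposition theorem, and treats the three types at once.

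Fix $\phi\in C_c^\infty(\R^n)$ supported in the unit ball with $\int\phi=1$, and let $\phi_t=t^{-n}\phi(\cdot/t)$. For $0<p<\infty$, the space $H^p$ consists of the tempered distributions $f$ with
\[
\|f\|_{H^p}=\|M_\phi f\|_{L^p}<\infty,\qquad M_\phi f=\sup_{t>0}|\phi_t*f|.
\]
Other standard definitions give equivalent quasinorms, and $H^p=L^p$ for $p>1$; see \cite{FS,St}. We put $H^\infty=L^\infty$.

A $d$-linear \emph{Coifman--Meyer operator} is an operator
\[
S(f_1,\dots,f_d)(x)=\int_{(\R^n)^d}\sigma(\xi)\widehat{f_1}(\xi_1)\cdots\widehat{f_d}(\xi_d)\,e^{2\pi ix\cdot(\xi_1+\cdots+\xi_d)}\,d\xi
\]
whose symbol satisfies
\begin{equation}\label{eq:CM}
|\partial^\alpha\sigma(\xi)|\lesssim|\xi|^{-|\alpha|},\qquad \xi\ne0,\quad|\alpha|\le L,
\end{equation}
where $L$ is a sufficiently large integer. An $m$-linear operator of \emph{mixed type} is a finite sum
\begin{equation}\label{eq:T}
\T(f_1,\dots,f_m)=\sum_{\rho}\prod_{I\in\mathcal P_\rho}T_{\rho,I}(\{f_l\}_{l\in I}),
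\end{equation}
where each $\mathcal P_\rho$ is a partition of $\{1,\dots,m\}$ and each $T_{\rho,I}$ is an $|I|$-linear Coifman--Meyer operator. We call the sets $I$ \emph{blocks}.

Throughout, the exponents satisfy
\begin{equation}\label{eq:Holder}
0<p_1,\dots,p_m\le\infty,\qquad 0<p<\infty,\qquad \frac1p=\frac1{p_1}+\cdots+\frac1{p_m}.
\end{equation}
We set
\[
\Lambda=\{l:p_l<\infty\},\qquad s=[n(1/p-1)]_+,
\]
and fix any integer $N\ge n+s$. The choice $N=m(n+1+2s)$ of \cite{GNNS} is allowed. An \emph{atom} on a cube $Q$ is a function $a$ with $|a|\le\chi_Q$ and $\int x^\alpha a(x)\,dx=0$ for $|\alpha|\le N$. By a \emph{$(p_l,\infty)$-atom} we mean an atom if $l\in\Lambda$, and any function with $\|a\|_{L^\infty}\le1$ if $l\notin\Lambda$.

The result to be proved is the following.

\begin{theorem}[{\cite[Theorems 1.1--1.3]{GNNS}}]\label{thm:main}
Let $\T$ be given by \eqref{eq:T}, let \eqref{eq:Holder} hold, and suppose that
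\begin{equation}\label{eq:blocks}
\text{every block contains an index $l$ with $p_l<\infty$.}
\end{equation}
Suppose also that, for all $(p_l,\infty)$-atoms $a_l$,
\begin{equation}\label{eq:cancel}
\int_{\R^n}x^\alpha\,\T(a_1,\dots,a_m)(x)\,dx=0,\qquad|\alpha|\le s.
\end{equation}
Then $\T$ extends to a bounded operator from $H^{p_1}\times\cdots\times H^{p_m}$ to $H^p$.
\end{theorem}

\begin{remark}
(1) As stated, this is Theorem 1.3 of \cite{GNNS}. Their Theorem 1.1 (Coifman--Meyer type) is the case of one block, where \eqref{eq:blocks} follows from $p<\infty$. Their Theorem 1.2 (product type) is the case where all blocks are singletons and all $p_l$ are finite.

(2) The integrals in \eqref{eq:cancel} converge absolutely, by \eqref{eq:weighted} and Lemma \ref{lem:molecule} below.
\end{remark}

The idea is as follows. Let $p\le1$ and $\|f_l\|_{H^{p_l}}=1$, and let $g_l^k$ be the good part in the Calder\'on--Zygmund decomposition of $f_l$ at height $2^{k/p_l}$. Then $\T(f_1,\dots,f_m)$ is the sum over $k$ of the increments of $\T(g_1^k,\dots,g_m^k)$. Each increment is a sum of at most $m$ terms, in which one argument is a sum of atoms and the others are used as bounded functions, without further decomposition. By \eqref{eq:Holder} the heights multiply to $2^{k/p}$. Hence the $p$-triangle inequality gives the $k$-th increment the weight $2^k$, and the sum over $k$ is controlled by the integral of a single $L^1$ function.

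The ingredients have classical origins. Truncating at a moving height is the device of Marcinkiewicz interpolation, adapted to $H^p$ in \cite{FRS}. Decomposing several inputs at matched heights occurs in the weak type estimate of \cite{GT}. Telescoping the good parts of one function is how atoms are constructed in \cite{La,St}, and the observation that a good part is itself a multiple of an atom appears in \cite{MSV}. For $L^p$ targets, endpoint estimates with $L^\infty$ inputs are combined with complex interpolation in \cite{GMT}; for \eqref{eq:T} such endpoints are in general ruled out by \eqref{eq:blocks}. What we believe to be new is the use of one simultaneous telescoping sum, together with Proposition \ref{prop:key}, to prove Theorem \ref{thm:main}. Besides basic facts on $H^p$, we quote only the classical atomic decomposition, the Coifman--Meyer theorem and the Hardy--Littlewood maximal theorem.

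We close with some notation. The Hardy--Littlewood maximal operator is denoted by $M$. We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $n$, $N$, $\phi$, $\T$ and the exponents, but not on the functions, cubes or levels involved. For a cube $Q$ with center $c_Q$ and side length $\ell(Q)$ we put
\[
w_Q(x)=1+\frac{|x-c_Q|}{\ell(Q)}.
\]

\section{Preliminaries and related results}

\subsection{Decompositions of Hardy spaces}

Let $\mathcal O_N$ be the space of functions in $C_c^\infty(\R^n)$ whose moments of order at most $N$ vanish. It is dense in $H^{p_l}$ for $l\in\Lambda$; see \cite[Chapter III, 5.2]{St}. Fix $N_0$ large in terms of $n$, $p$ and $N$. The grand maximal function is $f^*=\sup_\varphi M_\varphi f$, the supremum being over Schwartz functions $\varphi$ with $|\partial^\alpha\varphi(x)|\le(1+|x|)^{-N_0}$ for $|\alpha|\le N_0$. We have $f^*\lesssim Mf$, and $\|f^*\|_{L^r}\lesssim\|f\|_{H^r}$ for $p\le r<\infty$; see \cite{FS,St}.

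We use the atomic decomposition in the form in which it is usually constructed, with the atoms sorted by level. See \cite[Chapter III, \S2]{St} and the proof of \cite[Theorem 3.1]{MSV}; a formulation for $\mathcal O_N$ is recorded in \cite[Section 2]{CMN}.

\begin{theorem}\label{thm:atomic}
Let $f\in\mathcal O_N$ and $\Omega_j=\{f^*>2^j\}$ for $j\in\Z$. There are atoms $a_{j,i}$ on cubes $Q_{j,i}$ such that
\[
f=C_0\sum_{j\in\Z}2^j\sum_ia_{j,i}\quad\text{a.e.},\qquad\sum_i\chi_{Q_{j,i}}\le C_0\,\chi_{\Omega_j},
\]
where $C_0$ does not depend on $f$ or $j$.
\end{theorem}

Regrouping the levels gives the truncations we need.

\begin{lemma}\label{lem:good}
Let $f\in\mathcal O_N$ and $0<r<\infty$. There are functions $g^k$, $k\in\Z$, with the following properties, where the constants depend only on $C_0$ and $r$.
\begin{enumerate}
\item[(i)] $|g^k|\lesssim\min(2^{k/r},f^*)$.
\item[(ii)] $g^{k+1}-g^k=C2^{k/r}\sum_ia_i$, where the $a_i$ are atoms on cubes $Q_i$ with $\sum_i\chi_{Q_i}\lesssim\chi_{\{f^*>2^{k/r}\}}$.
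\item[(iii)] Each $g^k$ has compact support and vanishing moments up to order $N$, and $g^k=f$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g^k=C_0\sum_{j\le k/r}2^j\sum_ia_{j,i}$. Then $|g^k|\lesssim\sum_{j\le k/r}2^j\chi_{\Omega_j}$, which gives (i). The difference $g^{k+1}-g^k$ involves the at most $1+1/r$ levels with $k/r<j\le(k+1)/r$. For these, $2^j\le2^{1/r}2^{k/r}$ and $\Omega_j\subset\{f^*>2^{k/r}\}$, which gives (ii).

Since $f^*\lesssim Mf$, the function $f^*$ is bounded and tends to $0$ at infinity. So each $\Omega_j$ is bounded, and $\Omega_j$ is empty for large $j$. Thus $f-g^k$ involves only finitely many levels, and none if $k$ is large. Each level is a boundedly convergent series of atoms living in a bounded set, so (iii) follows by dominated convergence.
\end{proof}

\subsection{Coifman--Meyer operators}

The following facts are standard; see \cite{CM,GT}.

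\begin{theorem}\label{thm:CM}
Let $S$ be a $d$-linear Coifman--Meyer operator, and let $u_1,\dots,u_d$ be bounded functions with compact support. If $1<r_j\le\infty$, $1<r<\infty$ and $1/r=\sum_j1/r_j$, then
\begin{equation}\label{eq:Lr}
\|S(u_1,\dots,u_d)\|_{L^r}\lesssim\prod_j\|u_j\|_{L^{r_j}}.
\end{equation}
Away from the origin, the inverse Fourier transform $K$ of $\sigma$ satisfies
\begin{equation}\label{eq:kernel}
|\partial^\beta K(y)|\lesssim|y|^{-dn-|\beta|},\qquad|\beta|\le n+s+1,
\end{equation}
and for almost every $x\notin\bigcap_j\operatorname{supp}u_j$,
\begin{equation}\label{eq:rep}
S(u_1,\dots,u_d)(x)=\int_{(\R^n)^d}K(x-y_1,\dots,x-y_d)\,u_1(y_1)\cdots u_d(y_d)\,dy_1\cdots dy_d.
\end{equation}
\end{theorem}

As usual, bounded arguments without compact support are cut off to the ball $B(0,R)$, and one lets $R\to\infty$. In all that follows at least one argument has compact support. Then \eqref{eq:kernel} and \eqref{eq:rep} show that, on any compact set, the cutoffs at large radii $R<R'$ give values that differ by $O(R^{-n})$. So the limit exists, and \eqref{eq:Lr} and \eqref{eq:rep} persist, by Fatou's lemma and dominated convergence respectively.

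We note a continuity property of $\T$. Suppose that the arguments with index outside $\Lambda$ are fixed, while the others stay uniformly bounded and converge in every $L^r$, $1<r<\infty$. By \eqref{eq:blocks} and \eqref{eq:Lr}, each factor in \eqref{eq:T} converges in every such $L^r$. By H\"older's inequality, the values of $\T$ then converge in $L^2$.

Finally, if $F=\sum_iF_i$ in $L^2$, then $M_\phi F\le\sum_iM_\phi F_i$, and so
\begin{equation}\label{eq:triangle}
\|F\|_{H^p}^p\le\sum_i\|F_i\|_{H^p}^p,\qquad p\le1.
\end{equation}

\subsection{Reduction of the main result}

By density and multilinearity, it suffices to prove
\begin{equation}\label{eq:goal}
\|\T(f_1,\dots,f_m)\|_{H^p}\lesssim1
\end{equation}
when $\|f_l\|_{H^{p_l}}=1$ for all $l$ and $f_l\in\mathcal O_N$ for $l\in\Lambda$.

If $p>1$, then every $p_l>1$. For each block $I$, the exponent $r$ given by $1/r=\sum_{l\in I}1/p_l$ lies in $(1,\infty)$ by \eqref{eq:blocks}. So \eqref{eq:goal} follows from \eqref{eq:Lr} and H\"older's inequality.

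From now on $p\le1$. We fix a finite exponent $q$ with
\[
q\ge8m\qquad\text{and}\qquad q\ge2p_l\quad\text{for all }l\in\Lambda.
\]
The only estimate for $\T$ that we need is the following, which is proved in Section \ref{sec:mixed}.

\begin{proposition}\label{prop:key}
Let $l\in\Lambda$, and let $u_j$ be a $(p_j,\infty)$-atom for each $j\ne l$. Let $u_l=\sum_ia_i$, where the $a_i$ are atoms on cubes $Q_i$ with $\sum_i\chi_{Q_i}\lesssim\chi_\Omega$ for a bounded measurable set $\Omega$. Then, under the hypotheses of Theorem \ref{thm:main},
\[
\|\T(u_1,\dots,u_m)\|_{H^p}^p\lesssim|\Omega|+\sum_{j\in\Lambda\setminus\{l\}}\|u_j\|_{L^q}^q.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
W=\sum_{l\in\Lambda}(f_l^*)^{p_l},\qquad\text{so that}\qquad\int_{\R^n}W\,dx\lesssim1.
\]
For $l\in\Lambda$, let $g_l^k$ be given by Lemma \ref{lem:good} with $f=f_l$ and $r=p_l$. For $l\notin\Lambda$, let $g_l^k=f_l$.

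For large $k$ we have $g_l^k=f_l$ for all $l$. As $k\to-\infty$, part (i) of the lemma shows that for $l\in\Lambda$ the functions $g_l^k$ tend to $0$ boundedly and in every $L^r$, $1<r<\infty$. Hence $\T(g_1^k,\dots,g_m^k)\to0$ in $L^2$. Telescoping in $k$, and then in the arguments, we obtain
\begin{equation}\label{eq:telescope}
\T(f_1,\dots,f_m)=\sum_{k\in\Z}\sum_{l\in\Lambda}\T\big(g_1^{k+1},\dots,g_{l-1}^{k+1},\,g_l^{k+1}-g_l^k,\,g_{l+1}^k,\dots,g_m^k\big)
\end{equation}
in $L^2$.

Fix $k$ and $l$. For each $j$, write the $j$-th argument on the right as $C2^{k/p_j}u_j$, with $C$ a large constant. By \eqref{eq:Holder}, the term in question equals $C^m2^{k/p}\,\T(u_1,\dots,u_m)$. By Lemma \ref{lem:good}, the $u_j$ satisfy the hypotheses of Proposition \ref{prop:key} with $\Omega=\{W>2^k\}$, and
\[
|u_j|^q\le\min(1,2^{-k}W)^{q/p_j}\le\min(1,2^{-k}W)^2,\qquad j\in\Lambda\setminus\{l\}.
\]
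The function $\chi_\Omega$ obeys the same bound. Therefore \eqref{eq:triangle}, \eqref{eq:telescope} and Proposition \ref{prop:key} give
\[
\|\T(f_1,\dots,f_m)\|_{H^p}^p\lesssim\int_{\R^n}\sum_{k\in\Z}2^k\min(1,2^{-k}W)^2\,dx\lesssim\int_{\R^n}W\,dx\lesssim1.
\]
In the middle step we summed the two geometric series over $2^k\le W(x)$ and $2^k>W(x)$. This proves \eqref{eq:goal}.
\end{proof}

\section{The mixed type}\label{sec:mixed}

In this section we prove Proposition \ref{prop:key}. We write $\gamma=n+s+1$. By the definition of $s$, we have $\gamma p>n$.

\subsection{Basic estimates}

Both lemmas below are of a familiar kind and involve only one cube. The first is a form of the molecular estimate of Taibleson and Weiss \cite{TW}. The second is the usual decay estimate for the image of an atom; compare \cite{GK} and \cite[Lemma 3.1]{GNNS}.

\begin{lemma}\label{lem:molecule}
Let $Q$ be a cube and suppose that $w_Q^\gamma F\in L^2$. Then the moments of $F$ of order at most $s$ converge absolutely. If they all vanish, then
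\[
\|F\|_{H^p}^p\lesssim|Q|+\int_{\R^n}w_Q^{2\gamma}|F|^2\,dx.
\]
\end{lemma}

\begin{proof}
The three terms behave in the same way under translations and dilations. So we may assume that $|Q|=1$ and that $w=w_Q=1+|x|$. Put $h=w^\gamma|F|$. By the Cauchy--Schwarz inequality,
\[
\int w^{s+1}|F|\,dy=\int w^{-n}h\,dy\lesssim\|h\|_{L^2},
\]
which gives the first assertion.

If $t\le w(x)/2$, then $w\ge w(x)/2$ on $B(x,t)$, and so $|\phi_t*F(x)|\lesssim w(x)^{-\gamma}Mh(x)$. If $t>w(x)/2$, we subtract from $y\mapsto\phi_t(x-y)$ its Taylor polynomial of degree $s$ at $0$, and get
\[
|\phi_t*F(x)|\lesssim t^{-\gamma}\int|y|^{s+1}|F(y)|\,dy\lesssim w(x)^{-\gamma}\|h\|_{L^2}.
\]
Since $w\ge1$ and $z^p\le1+z^2$ for $z\ge0$, it follows that
\[
(M_\phi F)^p\lesssim w^{-\gamma p}\big(1+\|h\|_{L^2}^2\big)+(Mh)^2.
\]
Now integrate, using $\gamma p>n$ and the boundedness of $M$ on $L^2$.
\end{proof}

\begin{lemma}\label{lem:decay}
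Let $S$ be a $d$-linear Coifman--Meyer operator. Suppose that $\|v_j\|_{L^\infty}\le1$ for all $j$, and that one of the $v_j$ is an atom on $Q$. Then
\[
\int_{\R^n}w_Q^{4\gamma+2n}\,|S(v_1,\dots,v_d)|^4\,dx\lesssim|Q|.
\]
\end{lemma}

\begin{proof}
Say $v_1$ is the atom. The part of the integral where $|x-c_Q|\le2\sqrt n\,\ell(Q)$ is $\lesssim\|v_1\|_{L^4}^4\le|Q|$, by \eqref{eq:Lr}. For the other $x$ we use \eqref{eq:rep}, and subtract from the kernel its Taylor polynomial in $y_1$ at $c_Q$ of degree $\gamma-1=n+s\le N$. By \eqref{eq:kernel},
\[
|S(v_1,\dots,v_d)(x)|\lesssim\int_{(\R^n)^{d-1}}\frac{\ell(Q)^{n+\gamma}\,dy_2\cdots dy_d}{\big(|x-c_Q|+\sum_{j\ge2}|x-y_j|\big)^{dn+\gamma}}\lesssim w_Q(x)^{-n-\gamma},
\]
with no integration when $d=1$. This part therefore contributes $\lesssim\int w_Q^{-2n}\,dx\lesssim|Q|$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:key}}

Let $F_i$ be the function $\T(u_1,\dots,u_m)$ with $u_l$ replaced by $a_i$. The partial sums of $\sum_ia_i$ are dominated by a multiple of $\chi_\Omega$. So the continuity property of $\T$ gives $\T(u_1,\dots,u_m)=\sum_iF_i$ in $L^2$.

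Write
\[
F_i=\sum_\rho S_{\rho,i}H_\rho,
\]
where $S_{\rho,i}$ is the factor in \eqref{eq:T} whose block contains $l$, and $H_\rho$ is the product of the other factors (equal to $1$ if there are none). The functions $H_\rho$ do not depend on $i$, and we control them all by
\[
V=\sum_\rho\sum_{I\in\mathcal P_\rho,\ l\notin I}|T_{\rho,I}(\{u_j\}_{j\in I})|.
\]
Indeed, $H_\rho$ has fewer than $m$ factors and $q\ge8m$, so $|H_\rho|^4\le1+V^{q/2}$. Moreover, every block occurring in $V$ contains some $j\in\Lambda\setminus\{l\}$. Using \eqref{eq:Lr} with $u_j$ in $L^q$ and the other arguments in $L^\infty$, we find
\begin{equation}\label{eq:V}
\|V\|_{L^q}^q\lesssim\sum_{j\in\Lambda\setminus\{l\}}\|u_j\|_{L^q}^q.
\end{equation}

Let $w=w_{Q_i}$. From $AB\le A^2+B^2$ we get
\[
w^{2\gamma}|S_{\rho,i}H_\rho|^2\le w^{4\gamma+2n}|S_{\rho,i}|^4+w^{-2n}\big(1+V^{q/2}\big).
\]
Lemma \ref{lem:decay} bounds the integral of the first term on the right by a multiple of $|Q_i|$. For the second, splitting $\R^n$ into dyadic annuli gives $\int w^{-2n}h\,dx\lesssim|Q_i|\,Mh(z)$ for every $h\ge0$ and $z\in Q_i$. Hence
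\begin{equation}\label{eq:weighted}
\int_{\R^n}w_{Q_i}^{2\gamma}|F_i|^2\,dx\lesssim\int_{Q_i}\big(1+M(V^{q/2})\big)\,dx<\infty.
\end{equation}

All the arguments of $F_i$ are $(p_j,\infty)$-atoms, so its moments up to order $s$ vanish by \eqref{eq:cancel}. By Lemma \ref{lem:molecule}, the right side of \eqref{eq:weighted} also controls $\|F_i\|_{H^p}^p$. We sum in $i$, using \eqref{eq:triangle} and $\sum_i\chi_{Q_i}\lesssim\chi_\Omega$:
\begin{align*}
\|\T(u_1,\dots,u_m)\|_{H^p}^p
&\lesssim\int_\Omega\big(1+M(V^{q/2})\big)\,dx\\
&\le2|\Omega|+\int_{\R^n}M(V^{q/2})^2\,dx
\lesssim|\Omega|+\|V\|_{L^q}^q.
\end{align*}
Together with \eqref{eq:V}, this proves Proposition \ref{prop:key}, and completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
The operators $T_{\rho,I}$ entered only through Theorem \ref{thm:CM}, and their translation invariance was never used. The proof therefore applies unchanged to operators satisfying \eqref{eq:Lr} with non-convolution kernels $K(x,y_1,\dots,y_d)$ such that $|\partial_{y_j}^\beta K|\lesssim(\sum_i|x-y_i|)^{-dn-|\beta|}$ for all $j$ and $|\beta|\le n+s+1$.
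\end{remark}

\section{An example}

We end with an operator of mixed type for which an infinite exponent is admissible. Let $S$ be a bilinear Coifman--Meyer operator with symbol $\sigma(\xi,\eta)$. Its transpose $S'$ in the second argument has symbol $\sigma(\xi,-\xi-\eta)$, which also satisfies \eqref{eq:CM}. Put
\[
\T(f_1,f_2,f_3)=S(f_1,f_2)\,f_3-S'(f_1,f_3)\,f_2.
\]
The partitions are $\{\{1,2\},\{3\}\}$ and $\{\{1,3\},\{2\}\}$, so \eqref{eq:blocks} requires only that $p_2$ and $p_3$ be finite. For $s=0$, condition \eqref{eq:cancel} is the definition of the transpose. Hence $\T$ maps $H^{p_1}\times H^{p_2}\times H^{p_3}$ to $H^p$ whenever \eqref{eq:Holder} holds, $p_2,p_3<\infty$ and $p>n/(n+1)$. In particular $p_1=\infty$ is allowed, in which case $f_1$ is left untouched throughout \eqref{eq:telescope}.

\end{document}
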